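\documentclass{amsart}

\usepackage{amssymb, amsmath, geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hN}{\hat{\mathcal{N}}}
\newcommand{\hC}{\check{\mathcal{C}}}
\newcommand{\Simp}{\operatorname{Simp}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\title{A short proof of the Multinerve Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramras showed that the multinerve of a cover has the same homotopy groups as the covered space through degree $n$, provided the path components of the $k$--fold intersections are $(n-k+1)$--connected. His theorem applies to locally open covers and to covers of CW complexes by subcomplexes, with no finiteness assumptions, and the comparison is made by a natural zig-zag. We give a short, self-contained proof of the whole statement, for the same zig-zag. It uses one cell-by-cell compression lemma and one explicit homotopy. The connectivity range comes from counting dimensions in a subdivided disk.
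\end{abstract}

\maketitle

\section{Introduction}

The nerve of a cover $\V$ of a space $X$ is the simplicial complex recording which finite subfamilies of $\V$ have a point in common. According to the classical Nerve Theorem, it is homotopy equivalent to $X$ when the cover is of a suitable kind and all of its non-empty finite intersections are contractible; see~\cite[Section 4.G]{Hatcher}, or~\cite{Bauer} for a survey that includes functorial versions.

The contractibility hypothesis has been weakened in two ways. Bj\"orner~\cite{Bjorner}, for simplicial complexes, and Nag\'orko~\cite{Nagorko}, for a class of metric spaces, recovered the homotopy groups through degree $n$ assuming only that the non-empty $k$--fold intersections are $(n-k+1)$--connected. Colin de Verdi\`ere, Ginot, and Goaoc~\cite{CGG} allowed disconnected intersections by passing to the \emph{multinerve} $\hN(\V)$, which has a cell for each path component of each intersection. Ramras~\cite{Ramras} combined the two improvements. Here is a short form of his result; the full form, which is what we prove, is Theorem~\ref{main}.

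\begin{theorem}[Ramras]\label{intro}
Let $n\geqs 0$, and let $\V$ be an open cover of a locally path connected space $X$, or a cover of a CW complex $X$ by subcomplexes. Suppose that for $1\leqs k\leqs n$, the path components of all $k$--fold intersections from $\V$ are $(n-k+1)$--connected. Then $\pi_j(X)\cong \pi_j|\hN(\V)|$ for $j\leqs n$, and $\pi_{n+1}(X)$ surjects onto $\pi_{n+1}|\hN(\V)|$.
\end{theorem}

The only earlier proof of the full statement that we know of is the original one. It draws on the Dugger--Isaksen theorem on \v{C}ech complexes~\cite{DI}, which rests on May's recognition principle for weak equivalences~\cite{May}, and on the Ebert--Randal-Williams connectivity estimate for realizations~\cite{ERW}, which rests on a gluing theorem~\cite[Theorem 6.7.9]{tomDieck}. It also uses Segal's comparison of thick and ordinary realizations, Quillen's Theorem~A, and the theorem that a simplicial set is weakly equivalent to its category of simplices. CW covers are then reduced to open ones by constructing a compatible system of neighborhoods of subcomplexes.

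The proof below uses none of these. Its starting point is that the following criterion has a direct proof one paragraph long.

\begin{proposition}\label{open}
Let $f\colon A\to B$ be a map, let $(B_i)_{i\in I}$ be an open cover of $B$, and let $0\leqs m\leqs\infty$. Write $B_F=\bigcap_{i\in F}B_i$. If $f^{-1}(B_F)\to B_F$ is $(m+1-|F|)$--connected for every finite, non-empty $F\subseteq I$, then $f$ is $m$--connected.
\end{proposition}

The reason is that in a finely subdivided $m$--disk, a $d$--simplex can be assigned to an intersection of at most $m+1-d$ members of the cover. We apply the criterion to the projection of the \v{C}ech complex onto $X$, and again to its projection onto a combinatorial model of the multinerve. A single straight-line homotopy verifies the hypothesis both times. The remaining comparisons, including the CW case, come from the same lemma that proves the criterion, together with the same homotopy.

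The simplification lies in the route taken. The individual ingredients have clear precedents:
\begin{itemize}
\item The statement of Proposition~\ref{open} is contained in~\cite[Proposition 9.3]{Ramras}, where it is deduced from the results of~\cite{DI} and~\cite{ERW}; we reverse that order. The case $m=\infty$ goes back to McCord~\cite{McCord} and May~\cite{May}, and the case of two open sets is in~\cite[Theorem 6.7.9]{tomDieck}. Subdividing a disk is the traditional approach to such results.
\item Lemma~\ref{compress} is the usual compression lemma~\cite[Lemma 4.6]{Hatcher} with carriers added, in the spirit of~\cite{Walker} and~\cite{Bjorner}. Our dimension count is the one Bj\"orner makes in the subdivided nerve, made instead in a test disk. Carriers also underlie de Silva's recent short proofs~\cite{deSilva} of Theorem~A for finite posets and of the Nerve Theorem for good covers, and the gradings of Section~\ref{detect} are instances of his separated poset systems.
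\item For a one-element set $F$, the homotopy in Lemma~\ref{slide} is the familiar contraction of a \v{C}ech complex, as in~\cite[Lemma 2.4]{DI}.
\end{itemize}

Section~\ref{nerves} defines the spaces and maps involved and states the theorem. Section~\ref{detect} proves Proposition~\ref{open} and a cellular counterpart, Section~\ref{cech} describes the homotopy, and Section~\ref{proof} deduces the theorem. We assume only basic facts about quotient maps, CW complexes, and geometric realization.

\section{Nerve constructions}\label{nerves}

A pair $(M,A)$ is \emph{$m$--connected} if each map $(D^k,S^{k-1})\to(M,A)$ with $0\leqs k\leqs m$ is homotopic, rel $S^{k-1}$, to a map into $A$. A map $f\colon A\to B$ is \emph{$m$--connected} if $(M,A)$ is, where $M$ is the mapping cylinder of $f$. For $m\geqs 1$ this means that $f$ is bijective on $\pi_0$ and, at every basepoint, is bijective on $\pi_k$ for $k<m$ and surjective on $\pi_m$~\cite[Section 4.1]{Hatcher}. For $m=0$ it means that $f$ is surjective on $\pi_0$, for $m<0$ it is no condition, and for $m=\infty$ it means that $f$ is a weak equivalence. Every non-empty space counts as $j$--connected for $j<0$.

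\subsection{Covers and the multinerve}

Let $\V=(V_i)_{i\in I}$ be an indexed cover of $X$. The letter $F$ always denotes a finite, non-empty subset of $I$, and $V_F=\bigcap_{i\in F}V_i$. Sets of path components are given the discrete topology.

\begin{definition}
The cover $\V$ is \emph{locally open} if the interiors of the $V_i$ cover $X$ and each $V_F$ is the topological disjoint union of its path components. It is a \emph{CW cover} if $X$ has a CW structure in which every $V_i$ is a subcomplex. A \emph{morphism} from $(X,\V)$ to a covered space $(Y,(W_j)_{j\in J})$ consists of a map $f\colon X\to Y$ and a function $\phi\colon I\to J$ with $f(V_i)\subseteq W_{\phi(i)}$ for all $i$.
\end{definition}

For both kinds of cover, the projections $V_F\to\pi_0V_F$ are continuous. An open cover of a locally path connected space is locally open.

\begin{definition}
The \emph{multinerve} $\hN(\V)$ is the poset of pairs $(F,C)$ with $C\in\pi_0V_F$, where $(F,C)\leqs(F',C')$ when $F\subseteq F'$ and $C\supseteq C'$. Its realization $|\hN(\V)|$ is by definition $|N_*\hN(\V)|$, where $N_*$ denotes the nerve of a category.
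\end{definition}

\subsection{The Multinerve Theorem}

A \emph{word} is a list $w=(i_0,\dots,i_k)$ of elements of $I$, repetitions allowed. Put $V_w=V_{i_0}\cap\dots\cap V_{i_k}$. The \emph{\v{C}ech complex} $\hC(\V)$ is the simplicial space, and $\hC^\delta(\V)$ the simplicial set, with
\[
\hC_k(\V)=\coprod_{w\in I^{k+1}}V_w
\qquad\text{and}\qquad
\hC^\delta_k(\V)=\coprod_{w\in I^{k+1}}\pi_0V_w .
\]
Faces delete a letter and degeneracies repeat one. The inclusions $V_w\to X$ induce a map $e\colon|\hC(\V)|\to X$, and the projections $V_w\to\pi_0V_w$ induce a map $\pi\colon|\hC(\V)|\to|\hC^\delta(\V)|$.

For a simplicial set $K$, the category $\Simp K$ has the simplices of $K$ as objects, and a morphism $\alpha^*\sigma\to\sigma$ for each $\sigma\in K_l$ and each order-preserving $\alpha\colon[k]\to[l]$. The \emph{last vertex map} $\ell\colon N_*\Simp K\to K$ sends a chain $\sigma_0\to\dots\to\sigma_d$ to $\beta^*\sigma_d$, where $\beta(j)$ is the position in $\sigma_d$ of the last vertex of $\sigma_j$. It is natural in $K$. Finally, there is a functor
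\[
q\colon\Simp\hC^\delta(\V)\longrightarrow\hN(\V),\qquad
((i_0,\dots,i_k),C)\longmapsto(\{i_0,\dots,i_k\},C).
\]

\begin{theorem}[{\cite[Theorem 2.13]{Ramras}}]\label{main}
Let $\V$ be a locally open cover or a CW cover of $X$, and let $n\geqs0$. Suppose that whenever $|F|\leqs n$, every path component of $V_F$ is $(n-|F|+1)$--connected. Then in the natural zig-zag
\begin{equation}\label{zz}
X\xleftarrow{\ e\ }|\hC(\V)|\xrightarrow{\ \pi\ }|\hC^\delta(\V)|
\xleftarrow{\ \ell\ }|N_*\Simp\hC^\delta(\V)|\xrightarrow{\ q\ }|\hN(\V)|,
\end{equation}
the map $\pi$ is $(n+1)$--connected, and $e$, $\ell$, and $q$ are weak equivalences. Hence \eqref{zz} induces a bijection on path components and, at corresponding basepoints, isomorphisms $\pi_k(X)\cong\pi_k|\hN(\V)|$ for $k\leqs n$ and a surjection $\pi_{n+1}(X)\twoheadrightarrow\pi_{n+1}|\hN(\V)|$.
\end{theorem}

Naturality is immediate. A morphism $(f,\phi)$ acts on each term of~\eqref{zz} by applying $\phi$ to letters and $f$ to points and path components, and these operations commute with the four maps.

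\section{Detecting highly connected maps}\label{detect}

Throughout, ``cell'' means open cell.

\begin{lemma}\label{compress}
Let $(Z,L)$ be a CW pair and $g\colon(Z,L)\to(M,A)$ a map of pairs. Suppose each cell $c$ of $Z$ is assigned a subspace $M(c)\subseteq M$ such that
\begin{enumerate}
\item $g(\bar c)\subseteq M(c)$;
\item $M(c')\subseteq M(c)$ whenever the cell $c'$ meets $\bar c$;
\item the pair $(M(c),A\cap M(c))$ is $(\dim c)$--connected.
\end{enumerate}
Then $g$ is homotopic, rel $L$, to a map into $A$.
\end{lemma}

\begin{proof}
We build the homotopy by induction over skeleta, keeping each cell $c$ inside $M(c)$. On cells of $L$ it is constant. Let $c$ be any other cell, of dimension $d$. Via a characteristic map for $c$, the map $g$ and the homotopy already built define a map on the $d$--disk
\[
D^d\times\{0\}\ \cup\ S^{d-1}\times[0,1].
\]
By (1) and (2) it takes values in $M(c)$, and it sends the boundary $S^{d-1}\times\{1\}$ into $A$. By (3) it can be deformed within $M(c)$, rel boundary, into $A$. Such a deformation amounts to an extension $D^d\times[0,1]\to M(c)$ sending $D^d\times\{1\}$ into $A$, and this defines the homotopy on $c$.
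\end{proof}

\begin{proof}[Proof of Proposition~\ref{open}]
Let $M$ be the mapping cylinder of $f$, and let $M_i$ and $M_F$ be the preimages of $B_i$ and $B_F$ under the projection $M\to B$. Then $M_F$ is the mapping cylinder of $f^{-1}(B_F)\to B_F$, so $(M_F,A\cap M_F)$ is $(m+1-|F|)$--connected. Consider a map $g\colon(D^k,S^{k-1})\to(M,A)$ with $k\leqs m$.

By the Lebesgue number lemma, $D^k$ has a triangulation in which $g$ sends the closed star of each vertex $v$ into some $M_{i(v)}$. Let $Z$ be its barycentric subdivision. A $d$--cell $c$ of $Z$ corresponds to a chain $\sigma_0\subsetneq\dots\subsetneq\sigma_d$ of simplices of the triangulation. Put
\[
F(c)=\{i(v): v\text{ is a vertex of }\sigma_0\},\qquad M(c)=M_{F(c)}.
\]
We check the conditions of Lemma~\ref{compress}. Condition (1) holds because $\bar c\subseteq\sigma_d$, and $\sigma_d$ lies in the closed star of every vertex of $\sigma_0$. Condition (2) holds because passing to a face of $c$ can only enlarge $\sigma_0$. Condition (3) holds because $\dim\sigma_0\leqs k-d$, so that $|F(c)|\leqs k-d+1$ and $m+1-|F(c)|\geqs d$. Hence $g$ is homotopic, rel $S^{k-1}$, to a map into $A$.
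\end{proof}

For CW complexes no subdivision is needed. A \emph{grading} of a CW complex $A$ by a poset $\Lambda$ is a family of subcomplexes $A_\lambda$, increasing with $\lambda\in\Lambda$, such that for each cell $c$ there is a least $\lambda=\lambda(c)$ with $c\subseteq A_\lambda$.

\begin{proposition}\label{cellular}
Let $f\colon A\to B$ be a cellular map between CW complexes graded by $\Lambda$. If $f$ restricts to a weak equivalence $A_\lambda\to B_\lambda$ for every $\lambda$, then $f$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
The mapping cylinder $M$ of $f$ is a CW complex, graded by the mapping cylinders $M_\lambda$ of the restrictions. Apply Lemma~\ref{compress} to the identity map of $(M,A)$, with $M(c)=M_{\lambda(c)}$. Condition (1) is clear. A cell $c'$ meeting $\bar c$ lies in the subcomplex $M_{\lambda(c)}$, so $\lambda(c')\leqs\lambda(c)$, which gives (2). Condition (3) holds because each pair $(M_\lambda,A_\lambda)$ is $\infty$--connected. Thus $M$ deformation retracts onto $A$.
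\end{proof}

\section{The \v{C}ech complex}\label{cech}

Abbreviate $E=|\hC(\V)|$ and $E^\delta=|\hC^\delta(\V)|$. The space $E$ is a quotient of $\coprod_w V_w\times\Delta^k$, where $w=(i_0,\dots,i_k)$ runs over all words. We write the class of $(x,(t_0,\dots,t_k))\in V_w\times\Delta^k$ as
\[
[x;u],\qquad u=t_0i_0+\dots+t_ki_k .
\]
Here $u$ is a formal sum in which \emph{the order of the terms matters}. The simplicial identifications say that a term with coefficient $0$ may be deleted, and that adjacent terms with the same letter may be merged. Points of $E^\delta$ are written $[C;u]$ in the same way, with $C\in\pi_0V_w$; when a term is deleted, $C$ is replaced by the path component containing it. In both spaces the \emph{support} of a point, meaning the set of letters that occur with a positive coefficient, is well defined.

Let $E_F\subseteq E$ and $E^\delta_F\subseteq E^\delta$ consist of the points whose support contains $F$. These sets are open, as their preimages in the coproducts are open, and $E_F=\pi^{-1}(E^\delta_F)$. For each $F$, fix a word $w_F$ listing the elements of $F$ once each, and let $u_F$ be the corresponding sum with all coefficients $1/|F|$.

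\begin{lemma}\label{slide}
The following maps are homotopy equivalences:
\begin{enumerate}
\item $e\colon e^{-1}(S)\to S$, whenever $S$ is open or closed in $X$ and is contained in some $V_i$;
\item $V_F\to E_F$, $x\mapsto[x;u_F]$, and $\pi_0V_F\to E^\delta_F$, $C\mapsto[C;u_F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subseteq E$ be open or closed, with $e(Z)\subseteq V_F$. Define $H\colon Z\times[0,1]\to E$ by
\begin{equation}\label{H}
H_s[x;u]=[x;\,(1-s)u+s\,u_F].
\end{equation}
This respects deletions and mergers in $u$. To see that $H$ is continuous, let $\tilde Z$ be the preimage of $Z$ in $\coprod_wV_w\times\Delta^k$. Since $Z$ is open or closed, $\tilde Z\to Z$ is a quotient map, and it remains one after taking the product with $[0,1]$. On the part of $\tilde Z$ indexed by $w$, formula~\eqref{H} is a continuous map into the summand indexed by the concatenated word $ww_F$. So $H$ is a homotopy from the inclusion of $Z$ to the map $[x;u]\mapsto[x;u_F]$.

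For (1), take $Z=e^{-1}(S)$ and $F=\{i\}$. For the first map in (2), take $Z=E_F$. In both cases $H$ stays inside $Z$, so $x\mapsto[x;u_F]$ is a section of $e\colon Z\to e(Z)$ and a homotopy inverse to it; here $e(Z)$ is $S$ or $V_F$, respectively. For the second map in (2), use~\eqref{H} on $E^\delta_F$, with $C$ in place of $x$. The homotopy inverse sends $[C;u]$ to the path component of $V_F$ containing $C$. It is continuous because it is constant on the part of each simplex $\{C\}\times\Delta^k$ lying over $E^\delta_F$.
\end{proof}

\section{Multinerves of locally open covers and CW covers}\label{proof}

We prove Theorem~\ref{main} by examining the maps in~\eqref{zz}. Only the first step uses the connectivity hypothesis, and only the second distinguishes the two kinds of cover.

\subsection{The map $\pi$}

The sets $E^\delta_{\{i\}}$ form an open cover of $E^\delta$ whose finite intersections are the $E^\delta_F$. By Lemma~\ref{slide}(2), the horizontal maps in the commutative square
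\[
\begin{tikzcd}
V_F \arrow{r}{\simeq}\arrow{d} & E_F=\pi^{-1}(E^\delta_F) \arrow{d}{\pi}\\
\pi_0V_F \arrow{r}{\simeq} & E^\delta_F
\end{tikzcd}
\]
are homotopy equivalences. The path components of $V_F$ are $(n+1-|F|)$--connected, by hypothesis if $|F|\leqs n$ and automatically if $|F|>n$. So the left-hand map is $(n+2-|F|)$--connected, and therefore so is the right-hand map. Proposition~\ref{open}, with $m=n+1$, shows that $\pi$ is $(n+1)$--connected.

\subsection{The map $e$}

If $\V$ is locally open, cover $X$ by the interiors of the $V_i$. By Lemma~\ref{slide}(1), $e$ is a homotopy equivalence over each finite intersection of these interiors. Proposition~\ref{open}, with $m=\infty$, shows that $e$ is a weak equivalence.

Now let $\V$ be a CW cover. The space $E$ is built by successively attaching the CW complexes $V_w\times\Delta^k$ along cellular maps on $V_w\times\partial\Delta^k$, where $w$ runs over the words with no two adjacent letters equal. So $E$ is a CW complex, with a cell $c\times\operatorname{int}\Delta^k$ for each such $w$ and each cell $c$ of $V_w$. The map $e$ projects this cell onto $c$, and in particular is cellular. Let $\Lambda$ be the poset of subcomplexes $S\subseteq X$ that are contained in some $V_i$. The smallest subcomplex containing any given cell of $X$ belongs to $\Lambda$, so the families $(S)$ and $(e^{-1}(S))$ are gradings of $X$ and $E$ by $\Lambda$. By Lemma~\ref{slide}(1) and Proposition~\ref{cellular}, $e$ is a homotopy equivalence.

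\subsection{The maps $\ell$ and $q$}

Write $K=\hC^\delta(\V)$ and $P=\hN(\V)$. For $p\in P$, let $K(p)\subseteq K$ be the simplicial subset of all $\sigma$ with $q(\sigma)\leqs p$. The subcomplexes
\begin{equation}\label{three}
|K(p)|\xleftarrow{\ \ell\ }|N_*\Simp K(p)|\xrightarrow{\ q\ }|P_{\leqs p}|
\end{equation}
are gradings by $P$ of the last three spaces in~\eqref{zz}. Indeed, the least index is $q(\sigma)$ for a simplex $\sigma$ of $K$, is $q(\sigma_d)$ for a chain $\sigma_0\to\dots\to\sigma_d$, and is $p_d$ for a chain $p_0<\dots<p_d$. The maps $\ell$ and $q$ are realizations of simplicial maps, hence cellular. By Proposition~\ref{cellular}, they are homotopy equivalences once we know that the three spaces in~\eqref{three} are contractible.

The space $|P_{\leqs p}|$ is a cone. Let $p=(F,C)$. For each word $w$ with letters in $F$, exactly one path component of $V_w$ contains $C$, so $K(p)$ is the simplicial set of all words with letters in $F$. This is the \v{C}ech complex of the cover of a point by copies of itself indexed by $F$, so $|K(p)|$ is contractible by Lemma~\ref{slide}(1). Finally, fix $i\in F$. Appending the letter $i$ is an endofunctor $w\mapsto wi$ of $\Simp K(p)$, which extends each morphism by sending the new last position to the new last position. The inclusions
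\[
w\longrightarrow wi\longleftarrow (i)
\]
of the initial segment and of the last letter are natural in $w$. Natural transformations induce homotopies, so the identity of $|N_*\Simp K(p)|$ is homotopic to a constant map. This proves Theorem~\ref{main}, and with it Theorem~\ref{intro}. \qed

\begin{thebibliography}{99}

\bibitem{Bauer}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
\newblock A unified view on the functorial nerve theorem and its variations.
\newblock arXiv:2203.03571, 2022.

\bibitem{Bjorner}
A.~Bj\"orner.
\newblock Nerves, fibers and homotopy groups.
\newblock {\em J. Combin. Theory Ser. A}, 102(1):88--93, 2003.

\bibitem{CGG}
\'E.~Colin de Verdi\`ere, G.~Ginot, and X.~Goaoc.
\newblock Helly numbers of acyclic families.
\newblock {\em Adv. Math.}, 253:163--193, 2014.

\bibitem{deSilva}
V.~de Silva.
\newblock Topological realizations of finite posets.
\newblock arXiv:2610.15099, 2026.

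\bibitem{DI}
D.~Dugger and D.~C. Isaksen.
\newblock Topological hypercovers and $\mathbb{A}^1$-realizations.
\newblock {\em Math. Z.}, 246(4):667--689, 2004.

\bibitem{ERW}
J.~Ebert and O.~Randal-Williams.
\newblock Semisimplicial spaces.
\newblock {\em Algebr. Geom. Topol.}, 19(4):2099--2150, 2019.

\bibitem{Hatcher}
A.~Hatcher.
\newblock {\em Algebraic topology}.
\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{May}
J.~P. May.
\newblock Weak equivalences and quasifibrations.
\newblock In {\em Groups of self-equivalences and related topics}, volume 1425 of {\em Lecture Notes in Math.}, pages 91--101. Springer, Berlin, 1990.

\bibitem{McCord}
M.~C. McCord.
\newblock Singular homology groups and homotopy groups of finite topological spaces.
\newblock {\em Duke Math. J.}, 33:465--474, 1966.

\bibitem{Nagorko}
A.~Nag\'orko.
\newblock Carrier and nerve theorems in the extension theory.
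\newblock {\em Proc. Amer. Math. Soc.}, 135(2):551--558, 2007.

\bibitem{Ramras}
D.~A. Ramras.
\newblock Variations on the Nerve Theorem.
\newblock arXiv:2305.04794, 2023.

\bibitem{tomDieck}
T.~tom Dieck.
\newblock {\em Algebraic topology}.
\newblock EMS Textbooks in Mathematics. European Mathematical Society, Z\"urich, 2008.

\bibitem{Walker}
J.~W. Walker.
\newblock Homotopy type and Euler characteristic of partially ordered sets.
\newblock {\em European J. Combin.}, 2(4):373--384, 1981.

\end{thebibliography}

\end{document}
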